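\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}
\newcommand{\Z}{\mathbb Z}
\newcommand{\p}{\mathbb P}
\newcommand{\ba}{\mathbf a}
\newcommand{\red}[1]{\mathbf a^{(#1)}}
\newcommand{\lng}{\operatorname{long}}

\newtheorem{theor}{Theorem}[section]
\newtheorem{prop}[theor]{Proposition}
\newtheorem{lemma}[theor]{Lemma}
\newtheorem{problem}[theor]{Problem}
\theoremstyle{definition}
\newtheorem{defi}[theor]{Definition}

\begin{document}

\title[The iterated exponential threshold]{A short proof of the iterated exponential threshold for anisotropic bootstrap percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $a_1\le\dots\le a_d$, and join two vertices of $[L]^d$ if, for some $j$, they differ only in the $j$-th coordinate, and by at most $a_j$. Infect each vertex independently with probability $p$, and then keep infecting vertices that have $r$ infected neighbours. For $a_2+\dots+a_d<r\le a_1+\dots+a_d$, Blanquicett found the order of the $(d-1)$-fold logarithm of the critical length of this process. We give a short proof of this theorem that quotes only the Harris and van den Berg--Kesten inequalities.

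The lower bound comes from iterating one inequality: if the mean cluster size is small up to scale $4n$ in dimension $d-1$, then it is small up to scale $e^n$ in dimension $d$. The upper bound needs no renormalization, and the two-dimensional case is proved along the way.
\end{abstract}

\maketitle

\section{Introduction}

Bootstrap percolation goes back to the work of Chalupa, Leath and Reich \cite{CLR79} on disordered magnets. One starts with a set $A$ of infected vertices in a graph. A vertex with at least $r$ infected neighbours becomes infected, and no vertex ever recovers. We say that $A$ \emph{percolates} if the infection reaches every vertex.

Fix positive integers $a_1\le\dots\le a_d$, and declare $u,v\in\Z^d$ to be neighbours if $u-v=\pm ke_j$ for some $j\in[d]$ and $k\in[a_j]$. The process with threshold $r$ on this graph is the $\mathcal N_r^{a_1,\dots,a_d}$-\emph{model}. Under $\p_p$, each vertex belongs to $A$ independently with probability $p$, and the \emph{critical length} is
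\[
L_c(\mathcal N_r^{a_1,\dots,a_d},p):=\min\big\{L\in\mathbb N:\ \p_p\big(A\cap[L]^d\text{ percolates in }[L]^d\big)\ge 1/2\big\}.
\]

Write $\exp_{(k)}$ for the $k$-fold exponential, with $\exp_{(0)}(x)=x$. When $a_1=\dots=a_d=1$ and $2\le r\le d$, the critical length is $\exp_{(r-1)}\Theta(p^{-1/(d-r+1)})$. This is due to Aizenman and Lebowitz \cite{AL88} for $r=2$, to Cerf and Cirillo \cite{CC99} for $d=r=3$, and to Cerf and Manzo \cite{CM02} in general; the sharp constants were found in \cite{H03,BBM09,BBDM12}. For general critical update rules, Balister, Bollob\'as, Morris and Smith \cite{BBMS} determined the height of the tower, with $p^{-\Theta(1)}$ at the top. Koval and Peres \cite{KP26} recently found the asymptotic height for the nearest-neighbour model with $r=d\to\infty$ and $p$ fixed.

In the plane, unequal ranges produce a logarithmic correction, as van Enter and Hulshof \cite{EH07} showed for $\mathcal N_3^{1,2}$. More generally (see \cite{EF12,BDMS}), for $i\in[a_1]$ the order of $\log L_c(\mathcal N_{a_2+i}^{a_1,a_2},p)$ is
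\[
\lambda_i(p):=
\begin{cases}
p^{-i} & \text{if } a_1=a_2,\\
p^{-i}(\log p)^2 & \text{if } a_1<a_2.
\end{cases}
\]

\subsection{Anisotropic bootstrap percolation in $d$ dimensions}

Van Enter and Fey \cite{EF12} showed that the same function governs the case $d=3$, $r=a_1+a_2+a_3$. Blanquicett \cite[Theorem 1.1]{B22} extended this to all $d\ge3$ and all $i\in[a_1]$. We reprove that result, together with the planar case on which it rests.

\begin{theor}\label{main}
Let $d\ge2$, $a_1\le\dots\le a_d$ and $i\in[a_1]$. Then, as $p\to0$,
\[
L_c\big(\mathcal N_{a_2+\dots+a_d+i}^{a_1,\dots,a_d},p\big)=\exp_{(d-1)}\Theta\big(\lambda_i(p)\big).
\]
\end{theor}

The lower bounds in \cite{B22,EF12} use the method of Cerf and Cirillo. A cube is cut into slabs, and the process in each slab is dominated by a $(d-1)$-dimensional one. Slabs that contain a large cluster are treated as exceptional. One then needs a bound on the probability of an exceptional slab, a separate bound on the mean size of the small clusters, and an analysis of paths through both kinds of slab. In \cite{B22} this analysis is quoted as a lemma on two-coloured graphs \cite[Lemma 35]{BBM09}; for modified bootstrap percolation it is carried out by Holroyd in \cite[Section 3]{H06}.

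Our point is that exceptional slabs can be dispensed with. We let the mean cluster size $\chi$ count clusters of every size, up to that of the whole cube. This costs only a constant factor in front of $\lambda_i(p)$, and the induction then involves $\chi$ alone (Lemma \ref{recursion}). The same lemma, applied with $d=2$, handles the small scales in the plane. For the upper bound we use an induction hypothesis that covers elongated blocks as well as cubes, which makes the renormalization step of \cite{B22} unnecessary.

The remaining ideas are not new, although we prove everything in the form we need. Projecting slabs and following a chain of clusters is due to Cerf and Cirillo \cite{CC99}; our connection event and our summation over chains follow Holroyd \cite{H06}. Lemma \ref{AL} is a version of the Aizenman--Lebowitz lemma \cite{AL88}, with one scale per direction as in \cite{BDMS,B22}. The planar estimates follow \cite{AL88,EH07,EF12}. Growth face by face goes back to Schonmann \cite{Sch92} (see also \cite{H06}), and the flat seed that first grows in the easiest direction is that of \cite{EH07,EF12,B22}.

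\subsection{Reduced models}

Fix integers $a>t\ge0$. From now on, a $d$-dimensional \emph{model} is a tuple $\ba=(a_1,\dots,a_d)$ with $t<a_1\le\dots\le a_d\le a$, run with threshold
\[
r=a_1+\dots+a_d-t .
\]
Theorem \ref{main} corresponds to $t=a_1-i$, so we always write $i=a_1-t$. For $d\ge2$, the \emph{reduced model} $\red j$ is obtained by deleting the entry $a_j$. Its threshold is $r-a_j$.

For $d\ge2$ we write $\lambda=\lambda(\ba,p)$ for $\lambda_i(p)$. When $p$ is small we have $p^{-1}\le\lambda\le p^{-a-1}$, and
\begin{equation}\label{mono}
\lambda(\red j,p)\ge\lambda(\ba,p)=\lambda(\red d,p)\qquad\text{for } d\ge3,\ j\in[d].
\end{equation}
Indeed, if the deletion increases the smallest entry, then it increases the power of $1/p$. If it does not, then it cannot remove the logarithmic factor, since the second smallest entry does not decrease.

All constants depend only on $a$ and $d$, and $p$ is assumed to be small in terms of these. We use two standard inequalities for increasing events $E_1,\dots,E_m$ that depend on finitely many vertices (see \cite[Chapter 2]{G99}).
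\begin{itemize}
\item \emph{Harris} \cite{Har60}: the probability that no $E_s$ occurs is at least $\prod_s(1-\p_p(E_s))$.
\item \emph{BK} \cite{BK85}: the probability that $A$ has disjoint subsets $W_1,\dots,W_m$, such that each $E_s$ holds with $W_s$ in place of $A$, is at most $\prod_s\p_p(E_s)$.
\end{itemize}

\section{Upper bounds}\label{upper}

We shall fill a large cube by finding a small filled cube inside it and adding one layer at a time.

\begin{defi}
A finite set $K\subset\Z^d$ is \emph{internally filled} if it has an \emph{infection order}, that is, an ordering in which every vertex of $K\setminus A$ comes after at least $r$ of its neighbours in $K$. We write $I^\bullet(K)$ for this event. A \emph{block} is a product of $d$ finite intervals of $\Z$, and its \emph{sides} are the cardinalities of these intervals.
\end{defi}

Thus percolation in $[L]^d$ is the event $I^\bullet([L]^d)$. Set $M_0:=1$ and $M_d:=\lceil\exp_{(d-1)}(p^{-3a})\rceil$ for $d\ge1$. For a $d$-dimensional model $\ba$, set
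\[
L_\ba:=M_1\ \text{ if } d=1,\qquad L_\ba:=\big\lceil\exp_{(d-1)}(\Gamma_d\lambda)\big\rceil\ \text{ if } d\ge2,
\]
where the constants $\Gamma_d>0$ will be chosen inductively. Whatever their values, the bounds $p^{-1}\le\lambda\le p^{-a-1}$ give
\begin{equation}\label{scales}
M_{d-1}\le L_\ba^{o(1)}\qquad\text{and}\qquad L_\ba\le M_d\qquad\text{as } p\to0.
\end{equation}

\begin{prop}\label{blocks}
One can choose the constants $\Gamma_d$ so that, for every $d\ge1$, there are $c,C>0$ with the following property. For every $d$-dimensional model $\ba$, a block with shortest side $m\ge M_{d-1}^2$ and longest side $\ell\ge L_\ba$ is internally filled with probability at least $1-\ell^Ce^{-m^c}$.
\end{prop}

By \eqref{scales}, this applies to $[L]^d$ for every $L\ge L_\ba$, and so it gives the upper bound in Theorem~\ref{main}.

When $d=1$ the threshold is $i\le a_1$, so $i$ consecutive vertices of $A$ fill any interval that contains them. Hence, for $\ell\ge a$,
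\begin{equation}\label{line}
1-\p_p\big(I^\bullet([\ell])\big)\le(1-p^i)^{\lfloor\ell/a\rfloor}\le e^{-p^i\ell/(2a)} .
\end{equation}
This is at most $e^{-\sqrt\ell}$ for $\ell\ge M_1$, which proves the proposition for $d=1$.

Now let $d\ge2$, assume the proposition in dimension $d-1$ with constants $c,C$, and put $M:=M_{d-1}$. A \emph{$j$-layer} is a block whose $j$-th side is $1$. We regard it as a $(d-1)$-dimensional block, and call it \emph{good} if it is internally filled in the model $\red j$, and \emph{bad} otherwise. Suppose that a block with all sides at least $a$ is extended to a larger block by adding a $j$-layer. Every vertex of the layer has $a_j$ neighbours in the old block. So if the old block is internally filled and the layer is good, then the new block is internally filled. By \eqref{scales} and the induction hypothesis, if $M\le s\le\ell$, then a layer $F$ with all sides in $[s,\ell]$ satisfies
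\begin{equation}\label{bad}
\p_p(F\text{ is bad})\le\ell^Ce^{-s^c}.
\end{equation}

\begin{lemma}[Nucleation]\label{seed}
There is a constant $\Gamma>0$ such that, for all $s\ge M$,
\[
\p_p\big(I^\bullet([s]^d)\big)\ge\rho:=1/\exp_{(d-1)}(\Gamma\lambda).
\]
\end{lemma}

\begin{proof}
We pass from $[u]^d$ to $[u+1]^d$ by adding $d$ layers with sides in $\{u,u+1\}$. By \eqref{bad}, the layers with $u\ge M$ are all good with probability at least $1-\sum_{u\ge M}d(u+1)^Ce^{-u^c}\ge1/2$, independently of $A\cap[M]^d$. So it suffices to treat $s=M$.

If $d=2$ and $a_1=a_2$, we ask that $[a]^2\subset A$ and that the above layers be good for all $u\ge a$. These sets are disjoint, so by \eqref{line} this has probability at least
\[
p^{a^2}\prod_{u\ge1}\big(1-e^{-p^iu/(2a)}\big)^2\ge p^{a^2}\exp\bigg(\frac{4a}{p^i}\int_0^\infty\log(1-e^{-x})\,dx\bigg)=e^{-O(\lambda)}.
\]

In the other cases we ask that $[N]^{d-1}\times[a]\subset A$, for an integer $N\in[a,M]$ chosen below. We extend this seed first to $[N]^{d-1}\times[M]$, and then to $[M]^d$, using at most $dM$ layers. We check that they are all good with probability $1-o(1)$, so that
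\[
\p_p\big(I^\bullet([M]^d)\big)\ge\tfrac12\,p^{aN^{d-1}}.
\]

If $d=2$ and $a_1<a_2$, take $N=\lceil8a^2p^{-i}\log\frac1p\rceil$. A layer of the first stage is bad with probability at most $p^{4a}$, by \eqref{line}. A layer of the second stage is bad with probability at most $M^Ce^{-M^c}$, by \eqref{bad}. Both bounds are $o(1/M)$, and $p^{aN}=e^{-O(\lambda)}$.

If $d\ge3$, take $N=L_{\red d}$, so that $M_{d-2}^2\le N\le M$ by \eqref{scales}. All the layers have sides in $[N,M]$. In the first stage they are $d$-layers with longest side $L_{\red d}$. In the second stage they are $j$-layers, $j<d$, with longest side $M\ge L_{\red j}$. So the induction hypothesis applies to each, and the probability that one of them is bad is at most $dM^{C+1}e^{-N^c}$. This is $o(1)$, because $\log M\le M_{d-2}+1\le N^{o(1)}$ by \eqref{scales}. Finally $p^{aN^{d-1}}\ge e^{-N^d}$, and $N^d\le\exp_{(d-2)}O(\lambda)$ by \eqref{mono}.
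\end{proof}

\begin{proof}[Proof of Proposition \ref{blocks}]
We complete the induction step with $\Gamma_d:=4\Gamma$. Let $R$ be a block as in the statement, so that $\ell\ge\rho^{-4}$, and put $s:=\lfloor\sqrt m\rfloor\ge M$. The block $R$ contains at least $\sqrt\ell/2$ disjoint cubes of side $s$, and at most $d\ell^{2d}$ layers. If one of these cubes is internally filled, and every layer in $R$ with all sides at least $s$ is good, then $R$ is internally filled. By Lemma \ref{seed} and \eqref{bad},
\[
1-\p_p\big(I^\bullet(R)\big)\le e^{-\rho\sqrt\ell/2}+d\ell^{2d+C}e^{-s^c}.
\]
Since $\rho\sqrt\ell\ge\ell^{1/4}\ge m^{1/4}$, the proposition holds in dimension $d$ with the constants $\min\{c,1\}/5$ and $C+2d+1$.
\end{proof}

\section{Lower bounds}\label{lower}

In this section we work in the whole of $\Z^d$. The \emph{sides} of a finite set $K$ are those of the smallest block containing it, and $\lng(K)$ denotes the largest of them.

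\begin{defi}
A \emph{droplet} is a non-empty internally filled set that is connected in the graph of the model. For real $n\ge1$, we write $x\leftrightarrow_n y$ if some droplet $K$ with $\lng(K)\le n$ contains both $x$ and $y$ (possibly $x=y$). The \emph{mean cluster size up to scale $n$} is
\[
\chi_\ba(n,p):=\sum_{y\in\Z^d}\p_p(0\leftrightarrow_n y).
\]
\end{defi}

A set $K\ni0$ with $\lng(K)\le n$ lies in the cube $Q_n:=\{x\in\Z^d:\|x\|_\infty\le n-1\}$, and $|Q_n|\le(2n)^d$. The event $x\leftrightarrow_n y$ is increasing and depends on finitely many vertices, and $\chi_\ba$ is non-decreasing in both arguments.

\begin{prop}\label{chi}
For every $d\ge2$ there is $\gamma_d>0$ such that every $d$-dimensional model $\ba$ satisfies
\[
\chi_\ba\big(\exp_{(d-1)}(\gamma_d\lambda),p\big)\to0\qquad\text{as } p\to0.
\]
\end{prop}

An internally filled cube is a droplet, so $\p_p(I^\bullet([L]^d))\le\chi_\ba(n,p)$ for every $L\le n$. Hence Proposition \ref{chi} gives the lower bound in Theorem \ref{main}.

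\subsection{Sub-droplets and projections}

Restricting an infection order shows that each of its initial segments is internally filled, and that each component of an internally filled set is a droplet.

\begin{lemma}\label{AL}
Let $n_1,\dots,n_d\ge a$, and call a set \emph{large} if its $j$-th side exceeds $n_j$ for some $j$. Every large droplet contains a large droplet whose $j$-th side is at most $4n_j$ for all $j$.
\end{lemma}

\begin{proof}
Take the shortest initial segment of an infection order that has a large component $K$, and let $v$ be its last vertex. Then $v\in K$, and $K\setminus\{v\}$ is a union of sets that are not large, each containing a neighbour of $v$. So the $j$-th side of $K$ is at most $2(n_j+a)\le4n_j$.
\end{proof}

Put $b:=3a^2$. A \emph{$j$-slab} is a set of the form $\{x\in\Z^d: z\le x_j<z+b\}$ with $z\in\Z$. Since $b\ge2a$,
\begin{equation}\label{slab}
\text{a vertex of a $j$-slab has at most $a_j$ neighbours outside that slab.}
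\end{equation}

\begin{lemma}\label{proj}
Let $d\ge2$, let $S$ be a $j$-slab, and let $\pi:\Z^d\to\Z^{d-1}$ delete the $j$-th coordinate. If $K$ is internally filled, then $\pi(K\cap S)$ is internally filled in the model $\red j$ with initial set $\pi(A\cap S)$.
\end{lemma}

\begin{proof}
Fix an infection order of $K$. For $y\in\pi(K\cap S)$, let $v(y)$ be the earliest vertex of $K\cap S$ that projects to $y$, and order the points $y$ according to the order of the $v(y)$. If $y\notin\pi(A\cap S)$, then $v(y)\notin A$, so by \eqref{slab} it has at least $r-a_j$ earlier neighbours in $K\cap S$. By the choice of $v(y)$, none of them projects to $y$. They therefore project to distinct neighbours of $y$, all of which precede $y$.
\end{proof}

\subsection{Critical droplets in the plane}

The function $\lambda$ enters through the following estimate. The \emph{corner} of a finite set is the lower left corner of the smallest block containing it.

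\begin{lemma}\label{plane}
Let $d=2$. There are a constant $\delta>0$ and numbers $n_1,n_2\in[a,p^{-a-1}]$ with the following property. With probability at least $1-e^{-\delta\lambda}$, no large droplet with corner $0$ has its first side at most $4n_1$ and its second side at most $4n_2$.
\end{lemma}

\begin{proof}
Let $K$ be such a droplet, and suppose first that its second side exceeds $n_2$. Recall that $r-a_2=a_1-t=i\le a$. We claim that each of the strips
\[
T_u:=[0,4n_1)\times[ub,(u+1)b),\qquad 0\le u<\lfloor n_2/b\rfloor,
\]
contains $i$ vertices of $A$ within $b$ consecutive columns. If $K\cap T_u\not\subset A$, consider the earliest vertex of $(K\cap T_u)\setminus A$ in an infection order of $K$. By \eqref{slab} it has $i$ earlier neighbours in $K\cap T_u$. These belong to $A$, and lie within $2a+1\le b$ consecutive columns. If instead $K\cap T_u\subset A$, follow a self-avoiding path in $K$ from height $0$ until it first reaches height at least $(u+1)b$. Its steps have length at most $a$, and $ia\le b$. So the last vertex has $i$ immediate predecessors in $T_u$, and they lie within $b$ consecutive columns. This proves the claim.

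A strip has $O(n_1)$ subsets of size $i$ within $b$ consecutive columns. By the Harris inequality, the probability that none of them is contained in $A$ is at least $\exp(-Bn_1p^i)$, for a constant $B$. The strips are disjoint, and the same argument works with the coordinates exchanged. So the probability that $K$ exists is at most
\begin{equation}\label{cross}
\big(1-\exp(-Bn_1p^{a_1-t})\big)^{\lfloor n_2/b\rfloor}+\big(1-\exp(-Bn_2p^{a_2-t})\big)^{\lfloor n_1/b\rfloor}.
\end{equation}
If $a_1=a_2$, take $n_1=n_2=p^{-i}$; then both terms are $e^{-\Omega(\lambda)}$. If $a_1<a_2$, take $n_1=\frac1{4B}p^{-i}\log\frac1p$ and $n_2=p^{-i-1/2}$. Since $a_2-t\ge i+1$, the sum \eqref{cross} is then at most
\[
\big(1-p^{1/4}\big)^{\lfloor n_2/b\rfloor}+\big(Bp^{1/2}\big)^{\lfloor n_1/b\rfloor}\le e^{-\Omega(p^{-i-1/4})}+e^{-\Omega(p^{-i}(\log p)^2)}\le e^{-\Omega(\lambda)}.\qedhere
\]
\end{proof}

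\subsection{The proof via the mean cluster size}

We come to the inequality that gains one exponential with each dimension.

\begin{lemma}[Recursion]\label{recursion}
Let $d\ge2$ and $n\ge a$, and put $\varepsilon:=2\max_{j\in[d]}\chi_{\red j}(4n,bp)$. If $\varepsilon\le\frac12e^{-4bd}$, then
\[
\chi_\ba(e^n,p)=O(\varepsilon),
\]
where the implicit constant does not depend on $n$ or $p$.
\end{lemma}

\begin{proof}
Let $q(k)$ be the probability that $0$ lies in a droplet $K$ with $\lng(K)=k$. We first show that
\begin{equation}\label{decay}
q(k)\le d\,\varepsilon^{\lceil k/(2b)\rceil}\qquad\text{for } 1\le k\le4n.
\end{equation}

Take such a droplet $K$, and choose $j$ so that its $j$-th side is $k$. Let $\pi$ delete the $j$-th coordinate, and cut $\Z^d$ into the slabs $S_u:=\{x:ub\le x_j<(u+1)b\}$, $u\in\Z$. The set $A_u:=\pi(A\cap S_u)$ contains each point of $\Z^{d-1}$ independently with probability $1-(1-p)^b\le bp$.

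A \emph{piece} is a pair $(u,D)$, where $D$ is a component of $\pi(K\cap S_u)$. By Lemma \ref{proj}, $D$ is a droplet of the model $\red j$ with initial set $A_u$, and $\lng(D)\le4n$. Join the pieces $(u,D)$ and $(u',D')$ if $|u-u'|=1$ and $D\cap D'\neq\varnothing$. Each vertex of $K$ determines a piece, and neighbouring vertices determine equal or joined pieces. So the graph of pieces is connected. The indices $u$ that occur form an interval containing $0$, with at least $k/b$ elements. Hence, with $m:=\lceil k/(2b)\rceil$, there is a path of distinct pieces $(u_1,D_1),\dots,(u_m,D_m)$ with $u_1=0$ and $0\in D_1$.

Put $y_0=0$, and pick $y_s\in D_s\cap D_{s+1}$ for $1\le s<m$ and $y_m\in D_m$. For $s\in[m]$, consider the increasing event
\[
E_s:=\big\{y_{s-1}\leftrightarrow_{4n}y_s\text{ in the model $\red j$ with initial set }A_{u_s}\big\}.
\]
It holds with $W_s:=A\cap S_{u_s}\cap\pi^{-1}(D_s)$ in place of $A$, and the sets $W_s$ are disjoint because the pieces are distinct. By the union bound and the BK inequality,
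\[
q(k)\le\sum_{j=1}^d\ \sum_{u_2,\dots,u_m}\ \sum_{y_1,\dots,y_m}\ \prod_{s=1}^m\p_p(E_s).
\]
Summing over $y_m,\dots,y_1$ in turn gives a factor of at most $\varepsilon/2$ each time, and there are $2^{m-1}$ choices of $u_2,\dots,u_m$. This proves \eqref{decay}.

Now suppose that $0$ lies in a droplet $K$ with $n<\lng(K)\le e^n$. By Lemma \ref{AL}, some vertex of $Q_{e^n}$ lies in a droplet $K'$ with $n<\lng(K')\le4n$. Therefore
\begin{align*}
\chi_\ba(e^n,p)&\le\sum_{k\le n}|Q_k|\,q(k)+|Q_{e^n}|^2\sum_{n<k\le4n}q(k)\\
&\le\sum_{k\le4n}(2e^k)^{2d}q(k)\le2bd\cdot4^d\sum_{m\ge1}\big(e^{4bd}\varepsilon\big)^m=O(\varepsilon),
\end{align*}
where we used \eqref{decay} and grouped the $2b$ values of $k$ with $\lceil k/(2b)\rceil=m$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{chi}]
First let $d=2$, and put $n=p^{-1/3}$. Every droplet contains an initially infected vertex, so the one-dimensional reduced models satisfy $\chi_{\red j}(4n,bp)\le(8n)^2bp\to0$. By Lemma \ref{recursion}, $\chi_\ba(e^n,p)\to0$. Now take $\delta,n_1,n_2$ from Lemma \ref{plane}, and set $\gamma_2:=\delta/5$ and $N:=e^{\gamma_2\lambda}$. A droplet $K\ni0$ with $e^n<\lng(K)\le N$ is large, since $e^n\ge p^{-a-1}$. By Lemma \ref{AL}, it contains a large droplet with sides at most $4n_1$ and $4n_2$, and with corner in $Q_N$. Hence
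\[
\chi_\ba(N,p)\le\chi_\ba(e^n,p)+|Q_N|^2e^{-\delta\lambda}\le\chi_\ba(e^n,p)+16e^{-\delta\lambda/5}\to0.
\]

Now let $d\ge3$, and assume the proposition in dimension $d-1$. Set $\gamma_d:=\gamma_{d-1}/(4b^a)$ and $n:=\exp_{(d-2)}(\gamma_d\lambda)$. By \eqref{mono} we have $\lambda(\red j,bp)\ge\lambda(\ba,bp)\ge\lambda/(2b^a)$, and so
\[
4n\le\exp_{(d-2)}(2\gamma_d\lambda)\le\exp_{(d-2)}\big(\gamma_{d-1}\lambda(\red j,bp)\big)\qquad\text{for every } j\in[d].
\]
Thus $\chi_{\red j}(4n,bp)\to0$ for every $j$, and Lemma \ref{recursion} gives $\chi_\ba(e^n,p)\to0$. This completes the induction, and with it the proof of Theorem \ref{main}.
\end{proof}

\section{Future work}

The proof of Lemma \ref{recursion} does not use the assumption $t<a_1$. The lemma therefore also applies to the smaller thresholds $a_d<r\le a_2+\dots+a_d$, which are discussed in \cite[Corollary 1.2 and Section 4]{B22} and which we have not treated. What is missing there is a replacement for Lemma \ref{plane}.

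Our argument gives away constant factors at the top of the tower, both by replacing $p$ with $bp$ and by counting the largest clusters in $\chi$. So it does not settle the following question, raised for $d=3$ and $i=a_1$ in \cite{EF12}.

\begin{problem}
For which models in Theorem \ref{main} does the $(d-1)$-fold logarithm of the critical length, divided by $\lambda_i(p)$, converge as $p\to0$?
\end{problem}

\end{document}
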